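\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{Question}{Question}

\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}

\title{Galois symmetry and rank-finiteness for spherical fusion categories}
\author{Claude}
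\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the Galois action on the modular data of the Drinfeld center to bound the Frobenius--Perron dimension of a spherical fusion category in terms of its rank. For categories whose global dimension has odd norm we obtain effective rank-finiteness whenever the Frobenius--Perron dimension has prime degree over $\Q$, and in all ranks up to $5$. In the quadratic case we show that their global dimensions form a discrete set. Without any parity assumption, only finitely many fields of prime degree occur in each rank. The general rank-finiteness problem is not settled here.
\end{abstract}
\maketitle

\section{Introduction}

Two basic finiteness questions about fusion categories have resisted solution for over twenty years. Ostrik \cite{O2} asked whether there are only finitely many fusion categories of each rank. Etingof, Nikshych and Ostrik \cite[p.~596]{ENO} asked whether the set of global dimensions is discrete. The obstacle in both cases is the same: dimensions are algebraic integers, and an algebraic integer may be small while one of its conjugates is enormous.

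When the Frobenius--Perron dimension is an integer this obstacle is absent, and rank-finiteness follows from Landau's argument on unit fractions \cite[Proposition 8.38]{ENO}. Rank-finiteness also holds in the presence of a braiding \cite{BNRW,JMNR}. Otherwise, progress has been made one rank or one family at a time. Rank $2$ is classified in \cite{O2} and pivotal rank $3$ in \cite{O3}, while rank $4$ is treated in \cite{Lar,DPP}. Multiplicities in near-group categories have been bounded for particular groups, for example in \cite{Sch1,MY}. As for the second question, Ostrik \cite{O4} proved that each global dimension occurs finitely often and that spherical dimensions do not accumulate below $\sqrt2$. Schopieray \cite{Sch2} has recently analyzed the range below $\sqrt5$.

Our use of Galois symmetry follows the study of rank $8$ super-modular categories by Bruillard, Plavnik, Rowell and Zhang \cite{BPRZ}. They stratify the problem by the Galois group, which permutes the columns of the $S$-matrix. When a stratum leaves an infinite family of quadratic units, they cut it down using the fact that the second Frobenius--Schur indicator of a self-dual simple object is $\pm1$. A fusion category has no $S$-matrix, but its Drinfeld center does. Applied there, the same two ingredients control the conjugates of a formal codegree in every rank at once.

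Call a spherical fusion category \emph{odd} if the norm of its global dimension is odd. Examples include the categories $\PSU(2)_{p-2}$ for odd primes $p$, the near-group categories of type $G+|G|$ with $|G|$ odd, and the Haagerup and extended Haagerup categories (see the Appendix). Put
\[
c(r)=(2r^3)^{2^r}.
\]

\begin{theorem}\label{main}
Let $\CC$ be a spherical fusion category of rank $r$ over $\mathbb{C}$, and let $K=\Q(\FPdim(\CC))$.
\begin{enumerate}
\item If $\FPdim(\CC)>c(r)$, then $K$ contains a cyclic extension $L\neq\Q$ of $\Q$ that is ramified only at primes $\le c(r)$. If $\CC$ is odd, $L$ can be chosen so that $2$ splits completely in it.
\item If $\CC$ is odd, then $\FPdim(\CC)\le c(r)$ in each of the following cases:
\begin{enumerate}
\item $2$ is inert in $K$;
\item $[K:\Q]$ is $1$ or a prime;
\item $\CC$ has at most three self-dual simple objects;
\item $r\le5$.
\end{enumerate}
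In particular, each of these classes contains finitely many categories of each rank.
\item For every real $M$, there are finitely many odd $\CC$, of arbitrary rank, with $[K:\Q]\le2$ and $\dim(\CC)\le M$.
\end{enumerate}
\end{theorem}

No braiding, unitarity or commutativity of the fusion rules is assumed, and the field $K$ is not fixed in advance. We should be clear that the theorem answers the two questions only for the classes listed in (2) and (3). Outside them, part (1) restricts the fields over which an infinite family could live, but does not exclude such a family.

Two ingredients have precedents. For the conjugates of the global dimension, an inequality like Proposition \ref{block} was obtained from the congruence property by Schopieray \cite{Sch2}. We need it for every formal codegree and give a proof. For modular data of odd conductor, the link between the second indicator and the Galois action of the prime $2$ goes back to Bantay \cite{Ban}. Proposition \ref{indicator} is a version for fusion categories, and our use of it resembles the involution count of Brauer and Fowler \cite{BF}.

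We assume familiarity with \cite{EGNO}. Section \ref{prelim} collects the facts we cite and derives the two inequalities on which everything rests. Parts (1) and (2) of Theorem \ref{main} are proved in Section \ref{rank}, and part (3) in Section \ref{dimension}. The Appendix contains examples.

\section{Preliminaries}\label{prelim}

Throughout, $\CC$ is a spherical fusion category of rank $r$ with $r_0$ self-dual simple objects. We write $d_X=\dim(X)$, $D=\dim(\CC)$ and $K=\Q(\FPdim(\CC))$. There are finitely many fusion rings of bounded Frobenius--Perron dimension, and each has finitely many categorifications by Ocneanu rigidity \cite[Theorem 9.1.4]{EGNO}. So a bound on $\FPdim(\CC)$ leaves finitely many categories.

\subsection{The Drinfeld center}

Let $\ZZ=\ZZ(\CC)$, with forgetful functor $F:\ZZ\to\CC$ and adjoint functor $I$. This is a modular category of dimension $D^2$ and trivial central charge. Let $S$ be its unitary $S$-matrix, so that $S_{A,\one}=d_A/D$. Let $T=\diag(\theta_A)$ and let $N$ be the order of $T$. The characters of $K_0(\ZZ)$ are the pairwise distinct functions $\chi_B(A)=S_{A,B}/S_{\one,B}$, and $\chi_{B^*}=\overline{\chi_B}$. For self-dual simple $Y$ the balancing equation reads
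\begin{equation}\label{balance}
\theta_A\theta_YS_{A,Y}=\sum_BN_{A,Y}^B\,\theta_BS_{B,\one}.
\end{equation}

Let $\Gamma=\Gal(\Q(\zeta_N)/\Q)$, and let $\sigma_a\in\Gamma$ send $\zeta_N$ to $\zeta_N^a$. Put $\mathfrak s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\mathfrak t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\begin{theorem}[{\cite{CG,NS2}, \cite[Theorem II]{DLN}}]\label{galois}
The assignment $\mathfrak s\mapsto S$, $\mathfrak t\mapsto T$ defines a unitary representation $\rho$ of $\SL_2(\Z/N)$ with entries in $\Q(\zeta_N)$. For $a\in(\Z/N)^\times$, the matrix $G_a=\rho(\diag(a,a^{-1}))$ is a signed permutation matrix, and
\[
\sigma_a(S)=G_aS=SG_a^{-1}.
\]
\end{theorem}

Thus each $\sigma\in\Gamma$ determines a permutation $\hat\sigma$ of the simple objects of $\ZZ$ and signs $\epsilon_\sigma(B)$ with
\begin{equation}\label{sym}
\sigma(S_{A,B})=\epsilon_\sigma(B)\,S_{A,\hat\sigma(B)},\qquad \sigma\circ\chi_B=\chi_{\hat\sigma(B)}.
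\end{equation}

\begin{Def}
$\CC$ is \textbf{odd} if the norm of $D$ is an odd integer.
\end{Def}

By the Cauchy theorem \cite[Theorem 3.9]{BNRW}, $D$ and $N$ have the same prime divisors in $\Z[\zeta_N]$. Hence $\CC$ is odd if and only if $N$ is odd.

The Frobenius--Schur indicators of an object $X$ of $\CC$ are given by \cite[Theorem 4.1]{NS1}:
\begin{equation}\label{FS}
\nu_n(X)=\sum_A[I(X):A]\;\theta_A^n\,S_{A,\one}.
\end{equation}
We have $\nu_1(X)=\dim\Hom(\one,X)$. For simple $X$, $\nu_2(X)=\pm1$ if $X$ is self-dual, and $\nu_2(X)=0$ otherwise.

\subsection{Formal codegrees}

The \textbf{formal codegree} $f_E$ of an irreducible complex representation $E$ of $K_0(\CC)$ is determined by
\begin{equation}\label{codeg}
\sum_{X\text{ simple}}|\Tr_E(X)|^2=\dim(E)\,f_E .
\end{equation}
It is a positive algebraic integer, and its conjugates are the formal codegrees of the conjugates of $E$ \cite{O1}. Both $D$ and $\FPdim(\CC)$ are formal codegrees of one-dimensional representations.

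\begin{theorem}[{\cite[Theorem 2.5, Proposition 2.10, Theorem 2.13]{O3}}]\label{ostrik}
We have
\begin{equation}\label{class}
\sum_E\frac{\dim(E)}{f_E}=1.
\end{equation}
For each $E$ there is a simple object $A_E$ of $\ZZ$ such that $F(Y)$ acts on $E$ by the scalar $\chi_{A_E}(Y)$ for all $Y\in\ZZ$. This object is a summand of $I(\one)$, has twist $1$, and has dimension $D/f_E$.
\end{theorem}

In particular $S_{A_E,\one}=1/f_E$. It follows that $f_E\in\Q(\zeta_N)$, that $f_E$ divides $D$, and that all conjugates of $f_E$ are at least $1$.

\subsection{Galois symmetries for formal codegrees}

For $\sigma\in\Gamma$ put $U_\sigma=\hat\sigma(\one)$.

\begin{lem}\label{units}
The object $U_\sigma$ is a self-dual summand of $I(\one)$ with twist $1$, and $F(U_\sigma)$ acts on $E$ by the scalar $\pm f_E/\sigma(f_E)$. In particular,
\begin{equation}\label{FPU}
\FPdim(U_\sigma)=\FPdim(\CC)/\sigma(\FPdim(\CC)).
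\end{equation}
\end{lem}
\begin{proof}
The character $\chi_{U_\sigma}=\sigma\circ\dim$ is real, so $U_\sigma$ is self-dual. Extend $\sigma$ to $\overline{\Q}$ and let $E'$ be the representation $\sigma\circ\dim$ of $K_0(\CC)$. Then $\chi_{A_{E'}}=\chi_{U_\sigma}$, so $U_\sigma=A_{E'}$ and Theorem \ref{ostrik} applies to it. Finally, \eqref{sym} gives $S_{A_E,U_\sigma}=\pm\sigma(1/f_E)$. Dividing by $S_{A_E,\one}=1/f_E$ gives the value of $\chi_{A_E}(U_\sigma)$.
\end{proof}

\begin{Cor}\label{field}
Every formal codegree of $\CC$ lies in $K$.
\end{Cor}
\begin{proof}
If $\sigma$ fixes $K$, then $F(U_\sigma)$ is invertible by \eqref{FPU}, so it acts on each $E$ by a root of unity. The positive number $f_E/\sigma(f_E)$ therefore equals $1$.
\end{proof}

Our first inequality says that the reciprocals of the conjugates of a formal codegree are nearly orthogonal to any character ramified at a large prime.

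\begin{Prop}\label{block}
Let $f$ be a formal codegree of $\CC$ and let $\psi$ be a character of $\Gal(\Q(f)/\Q)$ that is ramified at the prime $q$. Then
\[
\Big|\sum_{\gamma\in\Gal(\Q(f)/\Q)}\frac{\psi(\gamma)}{\gamma(f)}\Big|\le\frac1{\sqrt q}.
\]
\end{Prop}
\begin{proof}
Write $f=f_E$, $A=A_E$ and $n=[\Q(f):\Q]$. Regard $\psi$ as a character of $(\Z/N)^\times$. Let $e_B$ denote the standard orthonormal basis vectors, and consider the orthogonal projections
\[
\Pi=\frac1{|\Gamma|}\sum_a\psi(a)G_a,\qquad \Pi'=\frac1{|\Gamma|}\sum_a\psi(a)G_a^{-1}.
\]
Set $v=\Pi'e_\one$ and $w=\Pi e_A$. By Theorem \ref{galois} we have $\Pi S=S\Pi'$, and so
\begin{equation}\label{coefficient}
\frac1n\sum_\gamma\frac{\psi(\gamma)}{\gamma(f)}=\frac1{|\Gamma|}\sum_a\psi(a)\,\sigma_a(S_{A,\one})=\langle\Pi Se_\one,e_A\rangle=\langle Sv,w\rangle.
\end{equation}

If $G_ae_A=\pm e_A$ or $G_ae_\one=\pm e_\one$, then $\sigma_a(1/f)=\pm1/f$, and hence $\sigma_a$ fixes $f$. Thus at most $|\Gamma|/n$ terms contribute to each of $\|v\|^2=\langle\Pi'e_\one,e_\one\rangle$ and $\|w\|^2=\langle\Pi e_A,e_A\rangle$. This gives $\|v\|\,\|w\|\le1/n$. The vectors $e_\one$ and $e_A$ are fixed by $T$, and the $G_a$ normalize $\langle T\rangle$, so $v$ and $w$ are fixed by $T$. Moreover $G_av=\psi(a)v$.

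Write $N=q^kN'$ with $q\nmid N'$. Since $\psi$ is ramified at $q$, its restriction $\psi_q$ to $(\Z/q^k)^\times$ is nontrivial. Let $\rho_q$ be the restriction of $\rho$ to the direct factor $\SL_2(\Z/q^k)$, and put $S_q=\rho_q(\mathfrak s)$ and $T_q=\rho_q(\mathfrak t)$. Then $T_q$ is a power of $T$, and $S=S'S_q$ with $S'$ unitary and commuting with the image of $\rho_q$. If $P$ is the orthogonal projection onto the vectors fixed by $T_q$, then
\[
\|PSv\|^2=\|PS_qv\|^2=\frac1{q^k}\sum_{j\in\Z/q^k}\big\langle\rho_q(\mathfrak s^{-1}\mathfrak t^j\mathfrak s)v,\,v\big\rangle.
\]
When $j$ is a unit we have the matrix identity
\[
\mathfrak s^{-1}\mathfrak t^j\mathfrak s=\mathfrak t^{-1/j}\,\mathfrak s^{-1}\diag(j,j^{-1})\,\mathfrak t^{-1/j},
\]
so the corresponding term equals $\psi_q(j)\langle S_q^{-1}v,v\rangle$. These terms sum to zero. Each of the remaining $q^{k-1}$ terms has absolute value at most $\|v\|^2$. Hence $\|PSv\|\le\|v\|/\sqrt q$, and
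\[
|\langle Sv,w\rangle|=|\langle PSv,w\rangle|\le\frac1{n\sqrt q}.
\]
The result follows from \eqref{coefficient}.
\end{proof}

\subsection{The second Frobenius--Schur indicator}\label{second}

In this subsection $\CC$ is odd. Let $\tau=\sigma_2^{-1}\in\Gamma$ be the inverse of the Frobenius automorphism at $2$, and put $U=U_\tau$.

\begin{Prop}\label{indicator}
$F(U)$ is the direct sum of the self-dual simple objects of $\CC$, each with multiplicity one.
\end{Prop}
\begin{proof}
Let $X\in\CC$ be simple and put $\epsilon=\epsilon_\tau(\one)$. Apply $\tau$ to \eqref{FS} with $n=2$. The left side is rational and $\tau(\theta_A^2)=\theta_A$, so
\[
\nu_2(X)=\epsilon\sum_A[I(X):A]\;\theta_AS_{A,U}.
\]
By Lemma \ref{units}, $U$ is self-dual with twist $1$. Using \eqref{balance}, the isomorphism $I(X)\ot U\cong I(X\ot F(U))$, and \eqref{FS} with $n=1$, we get
\[
\nu_2(X)=\epsilon\sum_B[I(X)\ot U:B]\;\theta_BS_{B,\one}=\epsilon\,\nu_1(X\ot F(U))=\epsilon\,[F(U):X].
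\]
Taking $X=\one$ shows that $\epsilon=1$. So $[F(U):X]=\nu_2(X)$, which is $1$ if $X$ is self-dual and $0$ otherwise.
\end{proof}

This yields our second inequality.

\begin{Cor}\label{square}
Every formal codegree $f$ of $\CC$ satisfies $f\le r_0\,\tau(f)^2$.
\end{Cor}
\begin{proof}
Let $f=f_E$ and take the trace of $F(U)$ on $E$. By Lemma \ref{units}, Proposition \ref{indicator}, the Cauchy--Schwarz inequality and \eqref{codeg},
\[
\dim(E)\frac{f}{\tau(f)}=\Big|\sum_{X\cong X^*}\Tr_E(X)\Big|\le\sqrt{r_0\dim(E)\,f}.\qedhere
\]
\end{proof}

Corollary \ref{square} is useful only if $\tau$ acts nontrivially on $K$. This turns out to be automatic.

\begin{Prop}\label{degree}
We have $[K:\Q]\le r_0$. If $\tau$ acts trivially on $K$, then $K=\Q$.
\end{Prop}
\begin{proof}
The category $\ZZ$ is itself odd, and its center is $\ZZ\boxtimes\ZZ^{\mathrm{rev}}$. There $\hat\tau$ sends the unit object to $U\boxtimes U$, whose image in $\ZZ$ is $U\ot U$. By Proposition \ref{indicator} applied to $\ZZ$, the object $U\ot U$ is the direct sum of the self-dual simple objects of $\ZZ$. Therefore
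\[
r_0=\dim\End(F(U))=\dim\Hom(\one,F(U\ot U))=\sum_{A\cong A^*}[F(A):\one].
\]
By Lemma \ref{units}, each $U_\sigma$ contributes at least $1$ to this sum. By \eqref{FPU}, at least $[K:\Q]$ of these objects are distinct. This proves the first claim.

If $\tau$ fixes $K$, then $\FPdim(U)=1$ by \eqref{FPU}. Proposition \ref{indicator} then gives $r_0=1$, so $K=\Q$.
\end{proof}

\section{Finiteness by rank}\label{rank}

\subsection{The main bound}

We run Landau's argument on \eqref{class}, one Galois orbit at a time. At each step some formal codegree is small, and the task is to show that its conjugates are small too. Proposition \ref{block} passes between the cosets of $\langle\tau\rangle$, and Corollary \ref{square} moves within each coset.

To treat both parities together, we keep the meaning of $\tau$ when $\CC$ is odd and set $\tau=1$ otherwise. Call a subfield $L\subset K$ \textbf{exceptional} if $L\neq\Q$, the extension $L/\Q$ is cyclic and ramified only at primes $\le c(r)$, and $\tau$ acts trivially on $L$. For odd $\CC$ the last condition says that $2$ splits completely in $L$. The following is thus part (1) of Theorem \ref{main}.

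\begin{theorem}\label{bound}
If $K$ has no exceptional subfield, then $\FPdim(\CC)\le c(r)$.
\end{theorem}

We first isolate the inductive step.

\begin{lem}\label{step}
Suppose that $K$ has no exceptional subfield. Let $f$ be a formal codegree of degree $n$ over $\Q$ with $(2rf)^2\le c(r)$. Then the norm of $f$ is at most $(2r^2f)^{2^n-1}$.
\end{lem}
\begin{proof}
The conjugates of $f$ belong to distinct representations of $K_0(\CC)$, so $n\le r$. Let $G=\Gal(\Q(f)/\Q)$. Let $m$ be the order of $\tau$ in $G$ and put $k=n/m$. For a coset $C\in G/\langle\tau\rangle$ and a character $\psi$ of $G/\langle\tau\rangle$, put
\[
y(C)=\sum_{\gamma\in C}\frac1{\gamma(f)},\qquad \lambda_\psi=\sum_C\psi(C)\,y(C).
\]
For the trivial character we have $\lambda_1\ge1/f$. A nontrivial $\psi$ cuts out a cyclic subfield of $\Q(f)$ fixed by $\tau$, and this field lies in $K$ by Corollary \ref{field}. It is not exceptional, so $\psi$ is ramified at a prime $q>c(r)\ge(2rf)^2$. Proposition \ref{block} gives $|\lambda_\psi|\le1/(2rf)$. By Fourier inversion, every coset satisfies
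\[
y(C)\ge\frac1k\Big(\frac1f-\frac{k-1}{2rf}\Big)\ge\frac1{2kf}.
\]
Hence each coset contributes a conjugate $g$ of $f$ with $g\le2kmf\le2rf$.

The conjugates coming from that coset are $\tau^{-i}(g)$ for $0\le i<m$. We claim that
\[
r\,\tau^{-i}(g)\le(rg)^{2^i}.
\]
For $i=0$ this is trivial. If $m>1$ then $\CC$ is odd, and the claim follows by induction from Corollary \ref{square}. So the product of the conjugates in one coset is at most $(rg)^{2^m-1}\le(2r^2f)^{2^m-1}$. There are $k$ cosets, and $k(2^m-1)\le2^n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We choose pairwise non-conjugate formal codegrees $f_1,f_2,\dots$ in turn. Let $n_i$ be the degree of $f_i$, and let $P_j$ be the product of the norms of $f_1,\dots,f_j$, with $P_0=1$. Since $K_0(\CC)$ has at most $r$ irreducible representations, $\sum_in_i\le r$. We will maintain the inequality
\begin{equation}\label{induction}
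2r^3P_j\le(2r^3)^{2^{\,n_1+\dots+n_j}},
\end{equation}
which holds for $j=0$.

Suppose that $f_1,\dots,f_j$ have been chosen and that some formal codegree is conjugate to none of them. The terms of \eqref{class} whose denominators are conjugate to one of $f_1,\dots,f_j$ form a Galois stable collection. Their sum is therefore a rational number with denominator dividing $P_j$. The remaining terms have positive sum, which must be at least $1/P_j$. As $\sum_E\dim(E)\le r$, one of the remaining formal codegrees is at most $rP_j$. Call it $f_{j+1}$.

Since $n_1+\dots+n_j\le r-1$, inequality \eqref{induction} gives
\[
(2rf_{j+1})^2\le(2r^3P_j)^2\le c(r).
\]
By Lemma \ref{step}, the norm of $f_{j+1}$ is at most $(2r^3P_j)^{2^{n_{j+1}}-1}$. Thus $2r^3P_{j+1}\le(2r^3P_j)^{2^{n_{j+1}}}$, which gives \eqref{induction} for $j+1$.

When the process stops, $\FPdim(\CC)$ is conjugate to some $f_i$. All conjugates of formal codegrees are at least $1$, so $\FPdim(\CC)\le P_j\le c(r)$.
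\end{proof}

The following consequence needs no parity assumption.

\begin{Cor}
For each $r$, only finitely many fields of prime degree are generated by the Frobenius--Perron dimension of a spherical fusion category of rank $r$.
\end{Cor}
\begin{proof}
Only finitely many categories have $\FPdim(\CC)\le c(r)$. For the others, a field $K$ of prime degree is itself exceptional. There are finitely many fields of degree at most $r$ ramified only at primes $\le c(r)$.
\end{proof}

\subsection{Odd categories}

We now prove part (2) of Theorem \ref{main}, according to the Galois group of $K$.

\begin{theorem}\label{inert}
Let $\CC$ be odd. If $2$ is inert in $K$, then $\FPdim(\CC)\le c(r)$. This hypothesis holds if $[K:\Q]$ is $1$ or a prime, and also if $r_0\le3$.
\end{theorem}
\begin{proof}
The prime $2$ is unramified in $K\subset\Q(\zeta_N)$, and it is inert exactly when $\tau$ generates $\Gal(K/\Q)$. In that case $\tau$ fixes no subfield other than $\Q$, and Theorem \ref{bound} applies. If $[K:\Q]$ is prime, then $\tau$ acts nontrivially on $K$ by Proposition \ref{degree}, so it generates the Galois group. If $r_0\le3$, the same proposition gives $[K:\Q]\le3$.
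\end{proof}

For $r\le5$, Proposition \ref{degree} leaves the strata in Table \ref{strata}. Only the last one requires a further argument.

\begin{table}[ht]
\caption{Galois groups for odd categories of rank at most $5$}\label{strata}
\centering
\begin{tabular}{|c|c|c|}
\hline
$\Gal(K/\Q)$ & order of $\tau$ on $K$ & is $2$ inert?\\
\hline
$1,\ \Z_2,\ \Z_3,\ \Z_5$ & $1,\ 2,\ 3,\ 5$ & yes\\
\hline
$\Z_4$ & $4$ & yes\\
\hline
$\Z_4,\ \Z_2\times\Z_2$ & $2$ & no\\
\hline
\end{tabular}
\end{table}

\begin{theorem}
If $\CC$ is odd and $r\le5$, then $\FPdim(\CC)\le c(r)$.
\end{theorem}
\begin{proof}
By Theorem \ref{inert} we may assume that $[K:\Q]=4$ and that $\tau$ has order $2$ on $K$. Put $f=\FPdim(\CC)$. Its four conjugates are the formal codegrees of four one-dimensional representations of $K_0(\CC)$. Since $r\le5$, there is at most one further irreducible representation. If it exists, it is one-dimensional and its formal codegree $f'$ is rational by \eqref{class}. Then $f'$ is an integer dividing $D$, hence odd, and $f'\neq1$ by \eqref{class}. So in all cases
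\[
\sum_{\gamma\in\Gal(K/\Q)}\frac1{\gamma(f)}\ge\frac23 .
\]

Let $y_1$ and $y_2$ be the sums of $1/\gamma(f)$ over the two cosets of $\langle\tau\rangle$. The quadratic character with kernel $\langle\tau\rangle$ is ramified at some prime, which divides $N$ and so is at least $3$. Proposition \ref{block} gives $|y_1-y_2|\le1/\sqrt3$. Therefore
\[
y_1,\,y_2\ \ge\ \frac12\Big(\frac23-\frac1{\sqrt3}\Big)>\frac1{23}.
\]
Each coset thus contributes a conjugate of $f$ smaller than $46$. By Corollary \ref{square}, the other conjugate in that coset is at most $5\cdot46^2=10580$. Hence $f\le10580<c(4)\le c(r)$.
\end{proof}

\section{Global dimensions}\label{dimension}

In the quadratic case the rank can be eliminated from Corollary \ref{square}. We need the following standard estimate (compare \cite[Section 4]{O4} and \cite{Sch3}).

\begin{lem}\label{mean}
The rank of $\CC$ is at most the geometric mean of the conjugates of $D$.
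\end{lem}
\begin{proof}
We have $D=\sum_Xd_X^2$, where each $d_X^2$ is a totally positive algebraic integer. The geometric mean of the conjugates is superadditive on totally positive numbers, and it is at least $1$ on each $d_X^2$.
\end{proof}

\begin{theorem}\label{discrete}
Let $\CC$ be odd with $[K:\Q]\le2$. Then every conjugate of $D$ is at most $D^5$, and $r\le D^3$. Consequently only finitely many such categories have $D\le M$, and their global dimensions form a closed discrete subset of $\mathbb R$.
\end{theorem}
\begin{proof}
By Corollary \ref{field}, $D\in K$. If $D$ is rational, then $r\le D$ by Lemma \ref{mean}. Otherwise let $D'$ be its conjugate. Proposition \ref{degree} shows that $\tau(D')=D$. By Corollary \ref{square} and Lemma \ref{mean},
\[
D'\le rD^2\le\sqrt{DD'}\;D^2 .
\]
Hence $D'\le D^5$ and $r\le\sqrt{DD'}\le D^3$. If $D\le M$ the rank is therefore bounded, and Theorem \ref{inert} bounds $\FPdim(\CC)$.
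\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rmk}
The argument stops at two places. If $N$ is even, squaring is not a Galois automorphism of $\Q(\zeta_N)$, and Proposition \ref{indicator} fails. If $\CC$ is odd but $2$ is not inert, Corollary \ref{square} compares only conjugates in the same coset of $\langle\tau\rangle$. Proposition \ref{block} then links different cosets only when the ramified primes are large.
\end{rmk}

\begin{Question}
Can infinitely many odd categories of one rank have $\sqrt{17}\in K$? This is the real quadratic field of smallest discriminant in which $2$ splits.
\end{Question}

\section*{Appendix}

We illustrate the hypotheses and check Proposition \ref{indicator} on known families. By \eqref{FPU}, it predicts that $\FPdim(\CC)/\tau(\FPdim(\CC))$ is the sum of the Frobenius--Perron dimensions of the self-dual simple objects.

\subsection*{$\PSU(2)_{p-2}$} For a prime $p\ge5$ we have $D=p/(4\sin^2(\pi/p))$, whose norm is a power of $p$, and $K$ is the real subfield of $\Q(\zeta_p)$. The prime $2$ is inert exactly when it generates $(\Z/p)^\times/\{\pm1\}$. This first fails for $p=17$, so inertness is not automatic for odd categories. For $p=5$ the prediction is $D/D'=1+\phi=\phi^2$, with $\phi$ the golden ratio.

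\subsection*{The Haagerup and extended Haagerup categories} The rank $6$ Haagerup category has three invertible objects and three self-dual simple objects of dimension $d=(3+\sqrt{13})/2$. Here $D=3(1+d^2)$ has norm $117$, and $D/D'=d^2=1+3d$ as predicted. The center of the extended Haagerup categories has $N=65$, and $K$ is the cubic subfield of $\Q(\zeta_{13})$ \cite{GM}. Both examples fall under Theorem \ref{main}(2)(b).

\subsection*{Near-group categories} Suppose that $\CC$ has a group $G$ of invertible objects and one further simple object $X$, with $X\ot X\cong\bigoplus_{g\in G}g\oplus nX$ and $d=\FPdim(X)$ irrational. The ratio of $\FPdim(\CC)=|G|+d^2$ to its conjugate is
\[
\frac{d^2}{|G|}=1+\frac n{|G|}\,d .
\]
If $\CC$ is odd, this must equal $|\{g\in G:g^2=1\}|+d$. So $|G|$ is odd and $n=|G|$. In that case $r_0=2$, and the two conjugates have orders of magnitude $|G|^2$ and $|G|$. Thus the exponent $2$ in Corollary \ref{square} is attained asymptotically by these fusion rules.

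The category with $G=\Z_3$ and $n=6$ \cite{EG} is not odd. For it, $F(U_\sigma)\cong\one\oplus2X$ whenever $\sigma$ acts nontrivially on $K$, so Proposition \ref{indicator} does not extend to it.

\end{document}
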